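# Möbius covariant nets with finite μ-index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawahigashi, Longo and Müger suggested that a split Möbius covariant net with finite μ-index might be automatically strongly additive. We show that this is false: there is a counterexample with μ-index 16, and its braiding is degenerate. In general, we show that a finite index of a net in its dual net is the dimension of a pre-Nichols algebra in the category of sectors of the dual net. It follows that strong additivity is automatic when the μ-index is less than 16 or is an odd integer. We also construct a net of index 12 in its dual net from the Fomin–Kirillov algebra.

## §1. Introduction

A local Möbius covariant net $\mathcal A$ on the circle is called completely rational if it is split, strongly additive, and has finite μ-index. By [KLM] the sectors of such a net form a modular category. Strong additivity is often hard to check, and this paper concerns the question of whether it follows from the other two conditions.

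The question was raised in [KLM], after Cor. 4. Strong additivity means that $\mathcal A$ equals its dual net $\mathcal A^d$. The authors show that for split nets a bound on the two-interval indices makes $\lambda=[\mathcal A^d(I):\mathcal A(I)]$ finite. They know of no example with $1<\lambda<\infty$, and suggest that $\lambda=1$ might follow. Longo and Xu proved this for diffeomorphism covariant nets (Th. 5.3 of [LX]), for which the split property is also automatic [MTW]. As far as we know, the original question has remained open. The familiar nets without strong additivity (cf. [BS], [Y], [GLW]) have infinite μ-index.

Th. 3.1 gives a negative answer. The even part of the $k$-th derivative of a Majorana field generates a split net with $\lambda=2^k$ and μ-index $4^{k+1}$. These nets are fermionic counterparts of the derivatives of the $U(1)$-current in [Y] and [GLW]. The conclusions of [KLM] fail for them: the two-interval inclusion is reducible, and for $k=1$ we show in Prop. 3.2 that the braiding is degenerate.

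Our main general result is Th. 4.5. Whenever $1<\lambda<\infty$, the number $\lambda$ is the dimension of a graded braided bialgebra generated by a sector of $\mathcal A^d$, and this sector has a component of univalence $-1$. Combined with the formula $\mu_{\mathcal A}=\lambda^2\mu_{\mathcal A^d}$ of Th. 2.4, this gives a positive answer when $\mu_{\mathcal A}<16$ or $\mu_{\mathcal A}$ is odd (Cor. 4.6). The bound 16 is sharp. Th. 5.2 gives an example with $\lambda=12$, so $\lambda$ need not be a power of 2.

Nichols algebras are known to occur in logarithmic conformal field theory as algebras of screening operators (cf. [ST], [Le]). The construction in §5 resembles a kernel of screenings, but it uses fields of dimension $1/2$ integrated over intervals, and it produces unitary theories.

The paper is organized as follows. §2.1 and §2.2 recall facts about subfactors and dual nets, and show that the expectation of $\mathcal A^d(I)$ onto $\mathcal A(I)$ extends to larger intervals. In §2.3 we compute the μ-index, and in §2.4 we study charged fields which are additive in the interval. §3 contains the counterexamples. In §4.1 we attach a sector to the inclusion $\mathcal A(I)\subset\mathcal A^d(I)$. To extend its canonical endomorphism we use a technique from the proof of Prop. 2.5 of [X] (also cf. §3.5 of [L]). In §4.2 we make this sector into an algebra, and in §4.3 we prove Th. 4.5. §5 contains the example of index 12 and some questions.

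## §2. Nets and their dual nets

### §2.1. Subfactors

Let $N\subset M$ be infinite factors with separable preduals, and let $[M:N]$ be the minimal index (cf. [Ko]). It is finite if and only if some conditional expectation $E:M\to N$ satisfies the Pimsner–Popa inequality $E(x)\ge Cx$ for $x\geq0$, with $C>0$. The index is multiplicative and is unchanged on taking commutants. Compositions of minimal expectations are minimal.

Suppose that $\lambda=[M:N]<\infty$. If $E$ is one faithful normal expectation, the others are $E(h\,\cdot\,h)$ with $h\in N'\cap M$ positive and invertible. A quasi-basis for $E$ is a finite family with $x=\sum u_iE(u_i^*x)$ for all $x$. The tensor $\sum u_i\otimes u_i^*\in M\otimes_NM$ depends only on $E$, and $\sum u_iu_i^*$ is the index of $E$ (cf. [Wa]).

For the minimal $E$ there are a canonical endomorphism $\gamma:M\to N$ and isometries $v\in M$, $w\in N$ such that, for $x\in M$ and $y\in N$,

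$$
vx=\gamma(x)v,\quad wy=\gamma(y)w,\quad v^*w=\gamma(v^*)w=\lambda^{-1/2},\quad E(x)=w^*\gamma(x)w \tag{1}
$$

(cf. §2 of [LR]). Here $\gamma(x)=\lambda E(vxv^*)$, the element $\lambda^{1/2}v^*$ is a quasi-basis, and $\gamma\in\operatorname{End}(M)$ has dimension $\lambda$.

**Lemma 2.1.** *Let $N\subset M$ be infinite factors, and let $R$ be a von Neumann algebra commuting with $M$ such that*
$$R'\cap(M\vee R)=M,\qquad M\cap(N\vee R)=N.$$
*Then $N\vee R\subset M\vee R$ is an inclusion of factors of index $[M:N]$. If this is finite, the minimal expectation $E:M\to N$ has a faithful normal extension with $E(xy)=E(x)y$ for $x\in M$, $y\in R$.*

*Proof.* The hypotheses put the centers of $M\vee R$ and $N\vee R$ inside those of $M$ and $N$, so both are factors. Any expectation $M\vee R\to N\vee R$ maps $M$ into $R'\cap(N\vee R)=N$. Hence finite index passes from the larger inclusion to the smaller one. Conversely, a finite index expectation $N'\to M'$ maps $N'\cap R'$ onto $M'\cap R'$, so finite index also passes in the other direction.

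In the finite case the two inclusions have the same relative commutant. Restriction to $M$ is therefore a bijection between their faithful normal expectations. It preserves the index, because a quasi-basis for the restriction is a quasi-basis for the expectation itself. ∎

### §2.2. The dual net

By a *net* we mean a nontrivial irreducible local Möbius covariant net $\mathcal A$ on $S^1=\mathbb R\cup\{\infty\}$. It acts on a separable Hilbert space, with positive energy representation $U$ and vacuum $\Omega$. We use the following standard facts (cf. [GL2], [FJ]). Each $\mathcal A(I)$ is a type $III_1$ factor for which $\Omega$ is cyclic and separating, and its modular group is given by the dilations of $I$. Haag duality $\mathcal A(I)'=\mathcal A(I')$ holds. Additivity holds, that is, $\mathcal A(I)$ is generated by the algebras of any open cover of $I$ by subintervals.

We call $I_1,I_2$ *adjacent* if they are obtained by removing a point from an interval $I$. The net is *strongly additive* if $\mathcal A(I_1)\vee\mathcal A(I_2)=\mathcal A(I)$ in this situation. It is *split* if $\mathcal A(I)\vee\mathcal A(J)$ is naturally isomorphic to $\mathcal A(I)\otimes\mathcal A(J)$ whenever $\bar I\cap\bar J=\emptyset$.

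Let $\mathbf P$ be the group of maps $g(x)=t_gx+b$ with $t_g>0$, and put $\alpha_g=\operatorname{Ad}U(g)$. We need two results from §1 of [GLW].

**(D1)** Consider an isotonous local family of von Neumann algebras on the bounded intervals, covariant under a representation of $\mathbf P$ fixing $\Omega$. Suppose that $\Omega$ is cyclic and separating for each algebra, and that the dilations give the modular group of the algebra generated on $(0,\infty)$. Then the family extends to a Möbius covariant net on $S^1$.

**(D2)** The algebras
$$\mathcal A^d(a,b)=\big(\mathcal A(-\infty,a)\vee\mathcal A(b,\infty)\big)'$$
extend to a strongly additive net, called the *dual net*. It has the same vacuum, the same representation of $\mathbf P$ and the same half-line algebras as $\mathcal A$.

We write $\mathcal B=\mathcal A^d$ and $\lambda=[\mathcal B(I):\mathcal A(I)]$ for bounded $I$. Taking commutants and using covariance, we get

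$$
\lambda=[\mathcal A(I):\mathcal A(I_1)\vee\mathcal A(I_2)] \tag{2}
$$

for all adjacent intervals. Thus $\mathcal A$ is strongly additive if and only if $\lambda=1$.

**Lemma 2.2.** *(1) If $I,J$ are adjacent, then $\mathcal A(J)'\cap(\mathcal A(I)\vee\mathcal A(J))=\mathcal A(I)$.*

*(2) If $c<a<b$, then $\mathcal B(a,b)\cap\big(\mathcal B(c,a)\vee\mathcal A(a,b)\vee\mathcal B(b,\infty)\big)=\mathcal A(a,b)$, provided $\lambda<\infty$.*

*Proof.* Ad (1): Move the common endpoint to $\infty$. Then $I,J$ are half-lines separated by a bounded interval $L$. The commutant of the left side is $\mathcal B(J)\vee\mathcal B(L)=\mathcal B(I')=\mathcal A(I)'$.

Ad (2): By (2) there is a normal expectation $F:\mathcal A(c,\infty)\to\mathcal A(c,a)\vee\mathcal A(a,\infty)$. Since $\mathcal B(c,a)$ commutes with $\mathcal A(a,\infty)$, part (1) gives $F(\mathcal B(c,a))=\mathcal A(c,a)$. Let $x$ belong to the left side. Then $x\in\mathcal A(a,\infty)$, so
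$$x=F(x)\in\mathcal A(c,a)\vee\mathcal A(a,b)\vee\mathcal A(b,\infty)\subset\mathcal A(c,b)\vee\mathcal A(b,\infty).$$
As $x$ commutes with $\mathcal A(b,\infty)$, part (1) gives $x\in\mathcal A(c,b)$. Finally $\mathcal A(c,b)\cap\mathcal A(a,\infty)=\mathcal A(a,b)$ by duality and additivity. ∎

Let $I=(a,b)$ and $c<a$. Lemma 2.1 now applies with $M=\mathcal B(I)$ and $R=\mathcal B(c,a)\vee\mathcal B(b,\infty)$. Its first hypothesis follows from strong additivity and duality for $\mathcal B$. We obtain:

**Proposition 2.3.** *If $\lambda<\infty$, the minimal expectation $E_I:\mathcal B(I)\to\mathcal A(I)$ extends to a faithful normal expectation on $\mathcal B(c,\infty)$ such that $E_I(xy)=E_I(x)y$ for $x\in\mathcal B(I)$ and $y\in\mathcal B(c,a)\vee\mathcal B(b,\infty)$.*

These extensions are consistent as $c$ varies, and they commute for disjoint intervals.

### §2.3. The μ-index

Let $X$ be a union of two intervals with disjoint closures, and let $X'$ be the interior of its complement. Write $\mathcal A(X)$ for the algebra generated by the two components, and put $\mu_{\mathcal A}(X)=[\mathcal A(X')':\mathcal A(X)]$. For split strongly additive nets this is independent of $X$ (Prop. 5 of [KLM]). If it is also finite, the net is *completely rational*. By [KLM] its sectors then form a modular category of global dimension $\mu_{\mathcal A}$.

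**Theorem 2.4.** *A net $\mathcal A$ is split with $\mu_{\mathcal A}(X)<\infty$ for some $X$ if and only if $\lambda<\infty$ and $\mathcal B=\mathcal A^d$ is completely rational. In this case $\mu_{\mathcal A}(X)$ is independent of $X$, and*
$$\mu_{\mathcal A}=\lambda^2\mu_{\mathcal B}.$$

*Proof.* By covariance we may take $X=(a,b)\cup(c,\infty)$. As in Cor. 6 of [KLM], consider
$$\mathcal A(X)\subset\mathcal B(X)\subset\mathcal B(X')'\subset\mathcal A(X')'.$$
By Lemma 2.2 (1), Lemma 2.1 applies with $M=\mathcal B(a,b)$, $R=\mathcal B(c,\infty)$, and also with $M=\mathcal B(b,c)$, $R=\mathcal B(-\infty,a)$. So all four algebras are factors, and the two outer inclusions have index $\lambda$. Hence $\mu_{\mathcal A}(X)=\lambda^2\mu_{\mathcal B}(X)$, finite or not.

It remains to show that, when $\lambda<\infty$, one net is split if and only if the other is. By Möbius covariance of each net, it suffices to consider bounded $I,J$. If $\mathcal B$ is split, so is $\mathcal A$, since $\mathcal A(I)\subset\mathcal B(I)$. If $\mathcal A$ is split, compose a faithful normal product state on $\mathcal A(I)\vee\mathcal A(J)$ with $E_IE_J$. This gives such a state on $\mathcal B(I)\vee\mathcal B(J)$, so $\mathcal B$ is split. ∎

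### §2.4. Additive fields

Let $\mathcal B$ be any strongly additive net. In this subsection and in §§4–5, the letters $I,J,K$ denote bounded intervals. Put $\mathfrak B=\bigcup_K\mathcal B(K)$. Let $\mathcal C$ be the unitary braided tensor category of transportable localized endomorphisms of $\mathfrak B$ with finite dimension $d(\rho)$. We choose the braiding $\beta_{\rho,\sigma}$ which equals 1 when $\rho$ is localized to the left of $\sigma$.

Every $\rho\in\mathcal C$ is Möbius covariant, with a unique positive energy representation $U_\rho$ ([GL1], [GL2], App. B of [KLM]). For $g\in\mathbf P$ put $z_\rho(g)=U_\rho(g)U(g)^*$. This is a unitary in $\operatorname{Hom}(\alpha_g\rho\alpha_g^{-1},\rho)$. Morphisms intertwine the $U_\rho$, and $z_{\rho\sigma}=\rho(z_\sigma)z_\rho$. For irreducible $\rho$, the univalence $\omega_\rho$ equals the statistics phase [GL2].

A *field of charge* $\rho$ is an element $\varphi\in\mathfrak B$ together with the label $\rho$, as in the field bundle (cf. [FRS]). Morphisms act on fields by left multiplication. If $\psi$ has charge $\sigma$, put
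$$\varphi*\psi=\rho(\psi)\varphi,\qquad g\cdot\varphi=U_\rho(g)\varphi U(g)^*.$$
These fields have charges $\rho\sigma$ and $\rho$. The product is associative, and $(T\varphi)*(S\psi)=(T\otimes S)(\varphi*\psi)$. The action of $\mathbf P$ commutes with morphisms and preserves products.

We say that $\varphi$ is *localized in* $I$ if $\varphi x=\rho(x)\varphi$ for all $x\in\mathcal B(J)$ with $J\cap I=\emptyset$. If $\varphi$ is localized to the left of $\psi$, then

$$
\psi*\varphi=\beta_{\rho,\sigma}(\varphi*\psi). \tag{3}
$$

To see this, transport each charge into the interval of its field. The two fields then become commuting local operators.

Let $r\in\operatorname{Hom}(\mathrm{id},\bar\rho\rho)$ and $\bar r\in\operatorname{Hom}(\mathrm{id},\rho\bar\rho)$ be a standard solution of the conjugate equations. The conjugate field $\bar\varphi=\bar\rho(\varphi^*)r$ has charge $\bar\rho$. Conjugation is injective, preserves localization, and commutes with $\mathbf P$. For two fields of charge $\rho$ we have
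$$\psi^*\varphi=\bar r^*(\varphi*\bar\psi),\qquad \bar\varphi^*\bar\psi=r^*(\bar\psi*\varphi).$$
If $\rho$ is irreducible and the fields are localized in disjoint intervals, (3) therefore gives

$$
\bar\varphi^*\bar\psi=\omega_\rho^{\pm1}\psi^*\varphi. \tag{4}
$$

**Definition.** An *additive field* of charge $\rho$ and exponent $s\in\mathbb C$ is a family of fields $\varphi_I$ of charge $\rho$, with $\varphi_I$ localized in $I$, such that
$$\varphi_I=\varphi_{I_1}+\varphi_{I_2},\qquad\varphi_{gI}=t_g^{\,s}\,g\cdot\varphi_I$$
whenever $I$ is cut into adjacent intervals $I_1,I_2$, and for all $g\in\mathbf P$.

**Lemma 2.5.** *Let $\varphi$ be a nonzero additive field of charge $\rho$ and exponent $s$.*

*(1) If $\rho$ is irreducible and $\operatorname{Re}s=1/2$, then $\omega_\rho=-1$.*

*(2) If $s=1$, then $\varphi_I\in\operatorname{Hom}(\mathrm{id},\rho)$.*

*Proof.* Put $\xi_I=\varphi_I\Omega$. Then $\|\xi_I\|^2=C|I|^{2\operatorname{Re}s}$ with $C>0$.

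Ad (1): The vectors $\xi_I$ are additive and covariant under translations, whose generator is positive. By the spectral theorem for stationary increments,
$$\langle\xi_I,\xi_J\rangle=\int\overline{\hat1_I}\,\hat1_J\,d\nu$$
for a measure $\nu$ on $[0,\infty)$. The norms $\|\xi_I\|^2=C|I|$ determine the symmetrization of $\nu$, so $\nu$ is a multiple of Lebesgue measure on $[0,\infty)$. For intervals with disjoint closures we obtain
$$\langle\xi_I,\xi_J\rangle=C\kappa(I,J),\qquad\kappa(I,J)=\frac i\pi\int_I\int_J\frac{dy\,dx}{y-x}.$$
The same holds for $\bar\varphi$, with a constant $C'>0$. By (4), $C'\kappa(I,J)=\omega_\rho^{\pm1}C\kappa(J,I)$. Since $\kappa$ is nonzero and antisymmetric, $\omega_\rho=-1$.

Ad (2): Equality holds in the triangle inequality for $\xi_{(0,2)}=\xi_{(0,1)}+\xi_{(1,2)}$, so the two summands are equal. As $\Omega$ is separating, $\varphi_{(0,1)}=\varphi_{(1,2)}$. This field is localized in both intervals, so by strong additivity it intertwines $\mathrm{id}$ and $\rho$ on all of $\mathfrak B$. ∎

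## §3. A class of counterexamples

### §3.1. Derivatives of the Majorana field

Let $\Psi(f)$, $f\in L^2(\mathbb R;\mathbb R)$, be the chiral Majorana field on its Fock space. Thus $\Psi(f)$ is self-adjoint and $\Psi(f)^2=\|f\|^2$. For a closed real subspace $L$, let $M(L)$ be the von Neumann algebra generated by the $\Psi(f)\Psi(f')$ with $f,f'\in L$.

On the even subspace of Fock space, the algebras $\mathcal B(I)=M(L^2(I))$ form the Ising net. It is completely rational with $\mu_{\mathcal B}=4$ (cf. [Bo], [KL]). Restriction of these local algebras to the even subspace is faithful. For bounded $I$ and $k\ge0$ put
$$L_k(I)=\Big\{f\in L^2(I;\mathbb R):\int x^jf(x)\,dx=0\ \text{ for }0\le j<k\Big\},\qquad\mathcal A_k(I)=M(L_k(I)).$$

**Theorem 3.1.** *For $k\ge1$, the family $\mathcal A_k$ extends to a split net whose dual net is the Ising net. It has*
$$\lambda=2^k,\qquad\mu_{\mathcal A_k}=4^{k+1}.$$
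*In particular it has finite μ-index and is not strongly additive. Its two-interval inclusions are reducible.*

*Proof.* Isotony, locality and covariance under $\mathbf P$ are clear. The space $L_k(I)$ contains $f^{(k)}$ for every real $f\in C_c^\infty(I)$. The Reeh–Schlieder theorem for the field $\partial^k\Psi$ therefore shows that $\Omega$ is cyclic for $\mathcal A_k(I)$ on the even subspace.

A function in $L^2(0,\infty)$ orthogonal to all $L_k(I)$ with $I\subset(0,\infty)$ is a polynomial, hence zero. So $\mathcal A_k$ and $\mathcal B$ have the same right half-line algebras, and likewise the same left ones. By (D1), $\mathcal A_k$ extends to a net, and its dual net is $\mathcal B$. In particular each $\mathcal A_k(I)$ is a factor.

Let $f$ be a unit vector spanning $L_{k-1}(I)\ominus L_k(I)$. The algebra $\mathcal A_{k-1}(I)$ is the weakly closed span of two kinds of elements: even monomials over $L_k(I)$, and products of $\Psi(f)$ with odd monomials over $L_k(I)$. The involution $\operatorname{Ad}\Psi(f)$ acts on these by $+1$ and $-1$ respectively. Its fixed point algebra is thus the factor $\mathcal A_k(I)$, which has index 2 in $\mathcal A_{k-1}(I)$. Hence $\lambda=2^k$, and Th. 2.4 gives the split property and the μ-index.

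Finally, for $X=(a,b)\cup(c,\infty)$, the nonscalar operator $\Psi(1_{(a,b)})\Psi(1_{(b,c)})$ commutes with both $\mathcal A_k(X)$ and $\mathcal A_k(X')$. ∎

### §3.2. Degenerate braiding

**Proposition 3.2.** *The odd subspace carries a nontrivial sector $\sigma$ of $\mathcal A_1$ whose monodromy with every irreducible representation is trivial.*

*Proof.* The field $\chi=\partial\Psi$ is the Möbius covariant generalized free Fermi field of dimension $3/2$. Its even part agrees with $\mathcal A_1$ on the line, and therefore on the circle.

Use the angle $\theta$, where $x=\tan(\theta/2)$. For real $F\in C_c^\infty(\mathbb R)$ we have $\chi(F(\cdot-2\pi))=-\chi(F)$. Suppose that $F,G$ are supported in a common interval of length less than $2\pi$. Then $\chi(F)\chi(G)$ is a local observable. Substituting $f(x)=F(\theta)(dx/d\theta)^{1/2}$ in $\Psi(f')^2=\int f'^2$ gives

$$
\{\chi(F),\chi(G)\}=2\int\Big(F'G'-\tfrac14FG\Big)\,d\theta. \tag{5}
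$$

Call $F$ small if its support has diameter less than 1. Fix a small $F_0$ with $\chi(F_0)^2=1$. Then $\sigma=\operatorname{Ad}\chi(F_0)$ is a localized automorphism equivalent to the odd representation. It has $\sigma^2=\mathrm{id}$, and it is nontrivial because its energies are half-integers. The unitaries $\chi(F)\chi(G)$, with $F,G$ small and normalized, are its charge transporters.

Let $\pi$ be an irreducible representation. For small $F$ put
$$T(F)=\pi(\chi(F_0)\chi(F_1))\,\pi(\chi(F_1)\chi(F_2))\cdots\pi(\chi(F_n)\chi(F)).$$
Here the $F_j$ are small and normalized, and consecutive supports are at distance less than 1 in $\mathbb R$. Inserting or deleting a function near its neighbours does not change the product. So $T(F)$ is independent of the chain, and $T$ extends linearly by partitions of unity. We have $T(F)^*T(G)=\pi(\chi(F)\chi(G))$ for $F,G$ as in (5).

Transport of $\sigma$ once around the circle gives its monodromy with $\pi$ (cf. [FRS]), which is a scalar $\kappa=\pm1$. Hence $T(F(\cdot-2\pi))=-\kappa T(F)$.

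Suppose that $\kappa=-1$. Then $T(F)$ depends only on the $2\pi$-periodization $\tilde F$. Any two small functions can be shifted by multiples of $2\pi$ into a common interval of length less than $2\pi$. By (5) and bilinearity,
$$T(F)^*T(F)=\int_0^{2\pi}\Big(\tilde F'^2-\tfrac14\tilde F^2\Big)\,d\theta.$$
The right side is negative for $\tilde F=1$, which is impossible. ∎

Thus the $\mathbb Z_2$-orbifold $\mathcal A_1$ has no twisted sector.

## §4. Nets of finite index in their dual nets

Throughout this section $\mathcal A$ is a net with $\lambda<\infty$, and $\mathcal B=\mathcal A^d$. The split property is not assumed until Cor. 4.6.

### §4.1. The canonical sector

Choose $\gamma,v,w$ as in (1) for $\mathcal A(I_0)\subset\mathcal B(I_0)$, where $I_0=(0,1)$. For $I=gI_0$ put $\gamma_I=\alpha_g\gamma\alpha_g^{-1}$, $v_I=\alpha_g(v)$ and $w_I^0=\alpha_g(w)$. Using Prop. 2.3, extend $\gamma_I$ by
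$$\gamma_I(x)=\lambda E_I(v_Ixv_I^*).$$
Then $\gamma_I(xy)=\gamma_I(x)y$ for $x\in\mathcal B(I)$ and $y$ localized outside $I$. By normality and strong additivity, $\gamma_I$ is an endomorphism of $\mathfrak B$, and of $\mathcal B(c,\infty)$ for every $c$ to the left of $\bar I$. The relations (1) remain true on these algebras, with $N$ the range of $E_I$. We write $N_I=E_I(\mathfrak B)$.

**Lemma 4.1.** *The endomorphism $\gamma_I$ belongs to $\mathcal C$ and has dimension $\lambda$.*

*Proof.* Only transportability needs proof. Let $M=\mathcal B(c,\infty)$ with $c$ as above. Since $\gamma_I(M)$ has finite index in $M$, there is a faithful normal expectation $F$ onto it. Let $\omega$ be the vacuum state and put $\omega'=\omega\circ\gamma_I^{-1}\circ F$. The modular groups satisfy $\sigma_t^{\omega'}\gamma_I=\gamma_I\sigma_t^\omega$.

By Connes' cocycle theorem, for each dilation $g$ about $c$ there is thus a unitary $u\in M$ with $\gamma_{gI}=\operatorname{Ad}u\circ\gamma_I$ on $M$. Choose $K\supset I\cup gI$ with $\bar K\subset(c,\infty)$. Then $u$ commutes with $\mathcal B(-\infty,c)$ and with the algebras of both components of $(c,\infty)\setminus\bar K$. So $u\in\mathcal B(K)$, and by additivity the equality holds on $\mathfrak B$.

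Any two intervals can be mapped to one long interval far to the right by dilations with centers on their left. Hence all the $\gamma_I$ are equivalent. ∎

Put $Q=\gamma_{I_0}$. For $I=gI_0$ let $z_I=z_Q(g)$ and $w_I=g\cdot w=z_Iw_I^0$. Then $w_I$ is a field of charge $Q$ localized in $I$. Define
$$\eta=\lambda^{-1/2}v\in\operatorname{Hom}(\mathrm{id},Q),\qquad\varepsilon=\lambda^{1/2}v^*\in\operatorname{Hom}(Q,\mathrm{id}).$$
We have $\varepsilon\eta=1$, $\varepsilon w_I=1$ and $z_Iv_I=v$.

**Lemma 4.2.** *Let $I_1,\dots,I_n$ be disjoint and let $\rho\in\mathcal C$. The map*
$$T\mapsto\psi=T(w_{I_1}*\cdots*w_{I_n})$$
*is a bijection from $\operatorname{Hom}(Q^n,\rho)$ onto the fields of charge $\rho$ with $\psi y=\rho(y)\psi$ for all $y\in\bigcap_jN_{I_j}$. With $V=v_{I_1}\cdots v_{I_n}$ we have*

$$
T\eta^{\otimes n}=\rho(V^*)\psi V,\qquad TT^*=\lambda^n\rho(V^*)\psi\psi^*\rho(V). \tag{6}
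$$

*Proof.* Put $\Gamma=\gamma_{I_1}\cdots\gamma_{I_n}$, $u=w^0_{I_1}\cdots w^0_{I_n}$ and $z=z_{I_1}\otimes\cdots\otimes z_{I_n}$. Then $w_{I_1}*\cdots*w_{I_n}=zu$. The maps attached to disjoint intervals commute, so $u$ and $\Gamma(\mathfrak B)$ lie in $\bigcap_jN_{I_j}$. By (1),
$$Vx=\Gamma(x)V,\qquad uy=\Gamma(y)u,\qquad V^*u=\Gamma(V^*)u=\lambda^{-n/2}$$
for $x\in\mathfrak B$ and $y\in\bigcap_jN_{I_j}$. These relations show that the map takes values in the stated space, and that its inverse is $\psi\mapsto\lambda^{n/2}\rho(V^*)\psi z^*$. This formula and $z^*v^{\otimes n}=V$ give (6). ∎

Suppose that $I$ is cut into $I_1,\dots,I_n$, from left to right. Then $\bigcap_jN_{I_j}$ is the range of $E_{I_1}\cdots E_{I_n}$, and it is contained in $N_I$ by isotony of $\mathcal A$. So there is a unique $m_{I_1,\dots,I_n}\in\operatorname{Hom}(Q^n,Q)$ with
$$w_I=m_{I_1,\dots,I_n}(w_{I_1}*\cdots*w_{I_n}).$$
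By uniqueness these morphisms compose under refinement, are unchanged when $\mathbf P$ moves the intervals, and satisfy $\varepsilon m_{I_1,\dots,I_n}=\varepsilon^{\otimes n}$.

**Lemma 4.3.** *We have $m_{I_1,\dots,I_n}\eta^{\otimes n}=\eta$ and $m_{I_1,\dots,I_n}m_{I_1,\dots,I_n}^*=\lambda^{n-1}$.*

*Proof.* It suffices to treat $n=2$. The expectation $E_{I_1}E_{I_2}:\mathcal B(I)\to\mathcal A(I_1)\vee\mathcal A(I_2)$ has quasi-basis $\lambda V^*$, hence index $\lambda^2$. By (2) it is minimal. So it equals $FE_I$, where $F:\mathcal A(I)\to\mathcal A(I_1)\vee\mathcal A(I_2)$ is minimal.

If $\{u_i\}$ is a quasi-basis for $F$, then $\{\lambda^{1/2}v_I^*u_i\}$ is one for $FE_I$, and $\sum u_iu_i^*=\lambda$. Comparing the two quasi-bases gives
$$V^*\otimes V=v_I^*\otimes v_I\quad\text{in }\mathcal B(I)\otimes_{\mathcal A(I)}\mathcal B(I).$$
The maps $x\otimes y\mapsto Q(x)w_Iy$ and $x\otimes y\mapsto Q(x)w_Iw_I^*Q(y)$ are well defined on this tensor product. Apply them to both sides, and use (6) with $n=2$ and $n=1$. ∎

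### §4.2. The algebra structure

Let $\mathfrak m=\ker\varepsilon$. It is the subobject of $Q$ given by the projection $p=1-vv^*$.

**Proposition 4.4.** *There are a morphism $m\in\operatorname{Hom}(Q^2,Q)$ and a continuous representation $\pi$ of $\mathbf P$ by invertible elements of $\operatorname{End}(Q)$ with the following properties.*

*(1) $(Q,m,\eta)$ is an associative algebra with augmentation $\varepsilon$, and $\pi$ preserves $m$, $\eta$ and $\varepsilon$.*

*(2) The fields $W_I=\pi(g)w_I$, where $I=gI_0$, satisfy*
$$W_I=m(W_{I_1}*W_{I_2}),\qquad W_{hI}=\pi(h)\,h\cdot W_I\quad(h\in\mathbf P).$$

*(3) The ideal $\mathfrak m$ is nilpotent.*

*Proof.* For $J\subset I$, let $I_-$ and $I_+$ be the left and right components of $I\setminus\bar J$. Put
$$j_{I,J}=m_{I_-,J,I_+}(\eta\otimes1\otimes\eta)\in\operatorname{End}(Q),$$
omitting empty components. By Lemma 4.3,
$$j_{K,I}\,j_{I,J}=j_{K,J},\qquad j_{gI,gJ}=j_{I,J},\qquad j_{I,J}\eta=\eta,\qquad\varepsilon j_{I,J}=\varepsilon.$$

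We first show that these morphisms are invertible. The elements $j_t=j_{I_0,(0,t)}$, $0<t\le1$, satisfy $j_sj_t=j_{st}$. Write $J=(t,1)$. By (6), $Q(v_J^*)w_Jv_J=\eta$. Hence for $T\in\operatorname{Hom}(Q^2,Q)$,
$$Q(v_J^*)\,T(w_{(0,t)}*w_J)\,v_J=T(1\otimes\eta)w_{(0,t)}.$$
Taking $T=m_{(0,t),J}-1\otimes\varepsilon$ gives
$$(j_t-1)w_{(0,t)}=Q(v_J^*)(w-w_{(0,t)})v_J.$$

Given $\delta>0$, choose $x\in\mathcal B(1,2)$ with $\|(v-x)\Omega\|<\delta$. We have $v_J=\alpha_g(v)$ for a contraction $g$ about the point 1, and $\alpha_g(x)\in\mathcal B(1,2)$. The field $w-w_{(0,t)}$ is localized in $I_0$, so
$$\|(j_t-1)w_{(0,t)}\Omega\|\le2\delta+\|x\|\,\|(w-w_{(0,t)})\Omega\|.$$
The last term tends to zero as $t\to1$. The norms $T\mapsto\|Tw_{(0,t)}\Omega\|$ on the finite-dimensional space $\operatorname{End}(Q)$ converge to the norm $T\mapsto\|Tw\Omega\|$. It follows that $j_t\to1$, so $j_t=t^H$ for some $H\in\operatorname{End}(Q)$. The same argument works at the left endpoint. Every $j_{I,J}$ is a product of two such elements, and so is invertible.

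Define $j_I=j_{K,I_0}^{-1}j_{K,I}$, which is independent of $K\supset I\cup I_0$, and put $\pi(g)=j_{gI_0}$. Then $j_I^{-1}j_J=j_{I,J}$ for $J\subset I$, and $j_{gI}=\pi(g)j_I$. So $\pi$ is a representation. It is continuous on the dilations about 0 and about 1, hence on $\mathbf P$. We have $W_I=j_Iw_I$, which gives the covariance in (2). Lemma 4.2 shows that products of the $W_{I_j}$ have the same universal property as products of the $w_{I_j}$.

For $a<b<c$ define $m(a,b,c)$ by $W_{(a,c)}=m(a,b,c)(W_{(a,b)}*W_{(b,c)})$. Explicitly it is $j_Im_{I_1,I_2}(j_{I_1}^{-1}\otimes j_{I_2}^{-1})$, so
$$m(a,b,c)(1\otimes\eta)=1=m(a,b,c)(\eta\otimes1).$$
For $a<b<c<e$, uniqueness gives
$$m(a,c,e)\big(m(a,b,c)\otimes1\big)=m(a,b,e)\big(1\otimes m(b,c,e)\big).$$
Inserting $\eta$ in the first, second and third place gives, in turn,
$$m(a,c,e)=m(b,c,e),\qquad m(a,c,e)=m(a,b,e),\qquad m(a,b,c)=m(a,b,e).$$
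Hence $m(a,b,c)$ is a constant $m$, and $m$ is associative. Covariance and uniqueness give $\pi(g)m=m(\pi(g)\otimes\pi(g))$. This proves (1) and (2).

For (3), cut $I_0$ into $n$ equal intervals $I_1,\dots,I_n$. The morphisms $v\otimes\cdots\otimes p\otimes\cdots\otimes v$, with $p$ in the $k$-th place, are partial isometries with mutually orthogonal ranges. Composing the $k$-th one with $m_{I_1,\dots,I_n}$ gives $\lambda^{(n-1)/2}j_{I_k}p$. By Lemma 4.3,
$$\sum_{k=1}^nj_{I_k}\,p\,j_{I_k}^*\le1.$$
Here $j_{I_k}=\pi(\tau_k)n^{-H}$, where the translations $\tau_k$ stay in a compact set. Taking a faithful trace gives $\|n^{-H}p\|^2\le C/n$. So the eigenvalues of $H$ on $\mathfrak m$ have real part at least $1/2$. Since multiplication is equivariant, those on the $r$-th power $\mathfrak m^r$ have real part at least $r/2$. Thus $\mathfrak m^r=0$ for large $r$. ∎

### §4.3. The main theorem

For $Y\in\mathcal C$, the tensor algebra $T(Y)=\bigoplus_{n\geq0}Y^n$ is a graded braided bialgebra in which $Y$ is primitive. A *pre-Nichols algebra* of $Y$ is a graded bialgebra quotient of $T(Y)$ with the same components in degrees 0 and 1. The smallest one is the *Nichols algebra* $\mathfrak N(Y)$, whose $n$-th component is the image of the braided symmetrizer on $Y^n$ (cf. [MS]). If $\rho$ is a subobject of $Y$, then $\mathfrak N(\rho)$ is a subobject of $\mathfrak N(Y)$.

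**Theorem 4.5.** *Let $\mathcal A$ be a net with $1<\lambda<\infty$. There is a nonzero sector $Y$ of $\mathcal A^d$, of finite dimension, such that:*

*(1) $\lambda$ is the dimension of a pre-Nichols algebra of $Y$. In particular $d(\mathfrak N(Y))\le\lambda$.*

*(2) $Y$ contains an irreducible sector of univalence $-1$.*

*(3) If $\beta_{Y,Y}^2=1$, then $\lambda=2^{d(Y)}$.*

*Proof.* Since $d(\mathfrak m)=\lambda-1>0$ and $\mathfrak m$ is nilpotent, $Y=\mathfrak m/\mathfrak m^2$ is nonzero. The algebra $\operatorname{gr}Q=\bigoplus_{r\ge0}\mathfrak m^r/\mathfrak m^{r+1}$ is a quotient of $T(Y)$, and has dimension $\lambda$.

Ad (1): By Lemma 4.2 there is a unique $\Delta_I\in\operatorname{Hom}(Q,Q^2)$ with $\Delta_IW_I=W_I*W_I$. Since $\varepsilon W_I=1$, we have $(\varepsilon\otimes1)\Delta_I=1=(1\otimes\varepsilon)\Delta_I$. So on $\mathfrak m$,

$$
\Delta_I\equiv1\otimes\eta+\eta\otimes1\pmod{\mathfrak m\otimes\mathfrak m}. \tag{7}
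$$

Give $Q^2$ the braided product $\tilde m=(m\otimes m)(1\otimes\beta_{Q,Q}\otimes1)$. By (3), Prop. 4.4 (2) and uniqueness, $\Delta_Im=\tilde m(\Delta_{I_1}\otimes\Delta_{I_2})$. Cutting $I$ into $r$ pieces gives, for the $r$-fold products,

$$
\Delta_Im^{(r)}=\tilde m^{(r)}(\Delta_{I_1}\otimes\cdots\otimes\Delta_{I_r}). \tag{8}
$$

By (7) and (8), $\Delta_I$ maps $\mathfrak m^r$ into $\sum_{i+j=r}\mathfrak m^i\otimes\mathfrak m^j$. The same equations show that the associated graded map is induced by the coproduct of $T(Y)$. So this coproduct descends to $\operatorname{gr}Q$, which is therefore a pre-Nichols algebra.

Ad (2): Let $q:Q\to Y$ be $p$ followed by the quotient map. Then $q\eta=0$ and $qm=q\otimes\varepsilon+\varepsilon\otimes q$. Let $\rho$ be an irreducible subobject of $Y$. The connected solvable group $\mathbf P$ acts on $\operatorname{Hom}(Y,\rho)$ through $\pi$. By Lie's theorem there are a nonzero $T\in\operatorname{Hom}(Y,\rho)$ and $s\in\mathbb C$ such that $S=Tq$ satisfies $S\pi(g)=t_g^{\,s}S$. By Prop. 4.4 (2),
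$$\varphi_I=SW_I=|I|^sSw_I$$
is a nonzero additive field of exponent $s$. By Lemma 4.2 its additivity means that
$$|I|^sS\,m_{I_1,I_2}=|I_1|^sS\otimes\varepsilon+|I_2|^s\varepsilon\otimes S.$$
Multiply each side by its adjoint on the right. Using Lemma 4.3, $\varepsilon\varepsilon^*=\lambda$ and $S\varepsilon^*=0$, we get
$$|I|^{2\operatorname{Re}s}=|I_1|^{2\operatorname{Re}s}+|I_2|^{2\operatorname{Re}s}.$$
Hence $\operatorname{Re}s=1/2$, and $\omega_\rho=-1$ by Lemma 2.5.

Ad (3): The category generated by $Y$ and $\bar Y$ is symmetric. By [DR] it has a symmetric fiber functor to super vector spaces, which takes $d$ to the total dimension. A finite-dimensional super bialgebra over $\mathbb C$ has no nonzero even primitive element, because the powers of such an element are linearly independent. So $Y$ is odd. The anticommutators of its elements are even and primitive, so they vanish in $\operatorname{gr}Q$. Thus $\operatorname{gr}Q$ is a quotient of the exterior algebra $\mathfrak N(Y)$, and by (1) it equals this algebra. ∎

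**Corollary 4.6.** *Let $\mathcal A$ be a split net with finite μ-index. If $\mu_{\mathcal A}<16$, or if $\mu_{\mathcal A}$ is an odd integer, then $\mathcal A$ is completely rational. On the other hand, every positive multiple of 16 is the μ-index of a split net which is not strongly additive.*

*Proof.* Suppose that $\lambda>1$, so that $\lambda\ge2$. By Th. 2.4, $\mathcal C$ is modular of global dimension $D=\mu_{\mathcal B}$, and $\mu_{\mathcal A}=\lambda^2D$. By Th. 4.5 it contains an irreducible $\rho$ with $\omega_\rho=-1$. The Gauss sum identity (cf. [Reh]) gives
$$\sqrt D=\Big|\sum_\sigma d(\sigma)^2\omega_\sigma\Big|\le\big(d(\rho)^2-1\big)+\big(D-1-d(\rho)^2\big)=D-2.$$
Hence $D\ge4$ and $\mu_{\mathcal A}\ge16$.

By Th. 5.1 of [E], the order of each univalence divides $D^{5/2}$ in the ring of algebraic integers. Since $\lambda=d(Q)$ is an algebraic integer, 2 divides $\mu_{\mathcal A}^3$. So $\mu_{\mathcal A}$ is not an odd integer.

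For the last statement, tensor $\mathcal A_1$ with the net of an even positive definite lattice of determinant $n$. This net is completely rational with μ-index $n$ (cf. [DX]). ∎

## §5. A further example and questions

### §5.1. Nets from additive fields

Let $\mathcal B$ be a strongly additive net. Let $Y\in\mathcal C$ be irreducible and real, which means that we can take $\bar Y=Y$ and $\bar r=r$. Let $Z_n$ be the orthogonal complement in $Y^n$ of the sum of the subobjects
$$Y^i\otimes\ker(1+\beta_{Y,Y})\otimes Y^{n-i-2}.$$
Thus $Z=\bigoplus_nZ_n$ is the object underlying the quadratic algebra $T(Y)/(\ker(1+\beta_{Y,Y}))$.

**Proposition 5.1.** *Suppose that $Z_n=0$ for large $n$, and that there is a nonzero additive field of charge $Y$ and exponent $1/2$. Then there is a net $\mathcal A$ with $\mathcal A^d=\mathcal B$ and $1<\lambda\le d(Z)$.*

*Proof.* By Lemma 2.5, $\omega_Y=-1$. Conjugation is an antilinear involution on the space of such additive fields, so we can choose a nonzero one with $\bar\psi_I=\psi_I$. Define
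$$\mathcal A(I)=\{x\in\mathcal B(I):\psi_Ix=Y(x)\psi_I\}.$$
This family is local and covariant under $\mathbf P$. It is isotonous because $\psi$ is additive and each $\psi_J$ is localized in $J$.

*Step 1: relations.* By (4), $\psi_I^*\psi_J=-\psi_J^*\psi_I$ for disjoint $I,J$. So $\psi_I^*\psi_I$ is an additive field of exponent 1 and trivial charge. By Lemma 2.5 (2) it is a scalar, and we normalize it to be $|I|$.

Let $e$ be the projection onto $\ker(1+\beta_{Y,Y})$. By (3), $e(\psi_I*\psi_I)$ is also additive of exponent 1, so it lies in $\operatorname{Hom}(\mathrm{id},Y^2)$.

Write $\psi=\psi_{I_0}$, and let $\psi^{(n)}$ be its $n$-fold product. Let $\zeta$ be the field of charge $Z$ whose $n$-th component is the projection of $\psi^{(n)}$ to $Z_n$. A morphism on $Y^n$ which vanishes on $Z_n$ is a sum of morphisms factoring through some $1\otimes e\otimes1$. By induction on $n$, every field $T\psi^{(n)}$ therefore has the form $S\zeta$. Replacing $Z$ by a subobject, we may assume that $S\zeta=0$ implies $S=0$.

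*Step 2: an expectation of finite index.* For a field $\varphi$ of charge $\rho$, put $\Phi_\varphi(x)=\varphi^*\rho(x)\varphi$. Then $\Phi_\varphi\Phi_{\varphi'}=\Phi_{\varphi*\varphi'}$, and on positive elements
$$\Phi_{T\varphi}\le\|T\|^2\Phi_\varphi,\qquad\Phi_{\varphi+\varphi'}\le2\Phi_\varphi+2\Phi_{\varphi'}.$$
The map $\Phi=\Phi_\psi$ is unital and completely positive. It is a bimodule map for the algebras localized outside $I_0$, so it preserves $\mathcal B(I_0)$.

By Step 1, $\Phi^n(x)=\zeta^*S_nZ(x)\zeta$ for positive $S_n\in\operatorname{End}(Z)$. The $S_n$ are bounded, because $\zeta^*S_n\zeta=1$. The powers of $\Phi$ span a finite-dimensional space, so their Cesàro means converge to an idempotent $F$ with $F\Phi=\Phi F=F$. This $F$ is a polynomial in $\Phi$. Moreover $F=\Phi_\varphi$ for a field $\varphi=S^{1/2}\zeta$ with $\varphi^*\varphi=1$.

Since $\bar\psi=\psi$, the field $\bar\varphi$ is a finite sum of fields $T\psi^{(n)}$. So $\Phi_{\bar\varphi}$ is dominated by a positive combination of powers of $\Phi$, and
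$$\Phi_{\varphi*\bar\varphi}=F\Phi_{\bar\varphi}\le CF.$$
On the other hand $\bar r_Z^*(\varphi*\bar\varphi)=\varphi^*\varphi=1$. Hence $F$ satisfies a Pimsner–Popa inequality, and in particular is faithful.

Let $x\in\mathcal B(I_0)$ be fixed by $F$. The positive element $F(x^*x)-x^*x$ is annihilated by $F$, so it vanishes. Thus $\Phi$ fixes both $x$ and $x^*x$. Expanding $(Y(x)\psi-\psi x)^*(Y(x)\psi-\psi x)$ now gives zero, so $x\in\mathcal A(I_0)$. Conversely, elements of $\mathcal A(I_0)$ are fixed by $\Phi$. Therefore $\mathcal A(I_0)$ is a von Neumann algebra, and $F$ is a finite index expectation of $\mathcal B(I_0)$ onto it. We write $F_I$ and $\Phi_I$ for the transforms of $F$ and $\Phi$ under $\mathbf P$.

*Step 3: half-lines.* Let $x\in\mathcal B(J)$ with $J\subset I$. Then $Y(x)\psi_I-\psi_Ix=Y(x)\psi_J-\psi_Jx$, so
$$\|\Phi_I(x)-x\|\le2\|x\|\,(|J|/|I|)^{1/2}.$$
We have $1-F_I=f(\Phi_I)(1-\Phi_I)$ for a polynomial $f$ independent of $I$. Hence $F_I(x)\to x$ in norm as $|I|\to\infty$. It follows that $\mathcal A$ and $\mathcal B$ generate the same half-line algebras.

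*Step 4: cyclicity.* Consider the increasing family
$$\mathcal A(0,t)\vee\mathcal A(1-t,1),\qquad\tfrac12\le t<1.$$
It generates $\mathcal A(I_0)$, since $F_{(0,t)}(x)\to F(x)$ weakly as $t\to1$, for each $x\in\mathcal B(0,t_0)$ with $t_0<1$. Its first member is the range of $F_{(0,1/2)}F_{(1/2,1)}$ on $\mathcal B(I_0)$, and so has finite index in this factor. Thus $\mathcal B(I_0)$ has finite length as a bimodule over the first member, and the family is eventually constant.

Hence $\mathcal A(I_0)=\mathcal A(0,t)\vee\mathcal A(1-t,1)$ for some $t<1$. Iterating, each $\mathcal A(I)$ is generated by the algebras of arbitrarily short intervals. By Step 3 and positivity of the energy, the Reeh–Schlieder argument shows that $\Omega$ is cyclic for each $\mathcal A(I)$. By (D1), $\mathcal A$ extends to a net, and $\mathcal A^d=\mathcal B$.

*Step 5: the index.* If $\lambda=1$, then $\psi\in\operatorname{Hom}(\mathrm{id},Y)$, which contradicts $\omega_Y=-1$. For the upper bound, take $Z$ localized in $I_0$, and write $F=E_{I_0}(h\,\cdot\,h)$ as in §2.1. The formula
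$$\gamma(xh)w\xi\mapsto Z(x)\varphi\xi,\qquad x\in\mathcal B(I_0),$$
defines an isometry. It commutes with $\mathcal B(I_0)'$ and intertwines $\gamma$ with $Z$. Hence $\lambda=d(\gamma)\le d(Z)$. ∎

### §5.2. An example of index 12

**Theorem 5.2.** *There is a split net $\mathcal A$ with $\lambda=12$ and $\mu_{\mathcal A}=5184$, whose dual net is an $S_3$-orbifold of the $E_8$ lattice net.*

*Proof.* The compact group $E_8$ acts on the $E_8$ lattice net $\mathcal D$, which has μ-index 1. Let $a$ be an element of order 3 in a maximal torus whose fixed point net is the lattice net of $E_6\oplus A_2$. Let $\theta$ be an involution which inverts this torus. Its centralizer has type $D_8$, so its fixed point net is isomorphic to the $D_8$ lattice net. This is the even part of the net of 16 Majorana fields (cf. [Bo]).

Put $G=\langle a,\theta\rangle\cong S_3$ and $\mathcal B=\mathcal D^G$. By Th. 2.6 of [X], the orbifold of a completely rational net by a finite group $G$ is completely rational, and the μ-index is multiplied by $|G|^2$. So $\mu_{\mathcal B}=36$.

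By [M1] and [M2] (also cf. §6 of [Bi]), $\mathcal C$ is the Drinfeld center of the category of twisted representations of $\mathcal D$. The latter category is $\mathrm{Vec}_G^\nu$ for a class $\nu\in H^3(G,\mathbb T)$, and the restrictions of $\nu$ describe the orbifolds by subgroups. We read off these restrictions from the sectors of lattice nets [DX]. For $\langle a\rangle$ the sectors form $\mathbb Z_3\times\mathbb Z_3$, whereas a nontrivial class would give $\mathbb Z_9$. For $\langle\theta\rangle$ the univalences are $\pm1$, whereas a nontrivial class would produce $\pm i$. So $\nu$ vanishes on both Sylow subgroups, and is trivial.

Thus $\mathcal C$ is the category of Yetter–Drinfeld modules over $S_3$. It has exactly one irreducible object $Y$ of univalence $-1$. This object has a basis $x_t$ indexed by the transpositions, with $x_t$ of degree $t$ and $gx_t=\operatorname{sgn}(g)x_{gtg^{-1}}$. In particular $Y$ is real. Its quadratic algebra is the Fomin–Kirillov algebra, which has dimension $1+3+4+3+1=12$ and equals $\mathfrak N(Y)$ ([FK], [MS]).

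The odd subspace of the 16 Majorana fields is a sector of $\mathcal D^{\langle\theta\rangle}$ of dimension 1. Its restriction to the index 3 subnet $\mathcal B$ has dimension 3 and half-integer energies, so it is $Y$. Take one of the Majorana fields $\Psi$, and restrict $\Psi(1_I)$ to the vacuum space of $\mathcal B$. Identify the odd subspace with the representation space of $Y$. By duality, the restricted operators then belong to $\mathfrak B$. They form a nonzero additive field of charge $Y$ and exponent $1/2$.

Prop. 5.1 gives a net $\mathcal A$ with $\mathcal A^d=\mathcal B$ and $1<\lambda\le12$. The sector supplied by Th. 4.5 contains an irreducible sector of univalence $-1$, which must be $Y$. Hence $\lambda\ge d(\mathfrak N(Y))=12$. By Th. 2.4, $\mathcal A$ is split and $\mu_{\mathcal A}=12^2\cdot36=5184$. ∎

### §5.3. Questions

We do not know whether the pre-Nichols algebra in Th. 4.5 is always the Nichols algebra. It is so in the symmetric case and in Th. 5.2. It would also be interesting to extend Prop. 5.1 to Nichols algebras which are not quadratic, and to determine all finite values of $\lambda$. Finally, Cor. 4.6 leaves open whether an integer μ-index of a split net without strong additivity must be divisible by 16.

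## References

Statement numbers in [KLM] and [X] refer to the arXiv versions.

[Bi] M. Bischoff, *Conformal net realizability of Tambara–Yamagami categories and generalized metaplectic modular categories*, arXiv:1803.04949.

[Bo] J. Böckenhauer, *An algebraic formulation of level one Wess–Zumino–Witten models*, Rev. Math. Phys. 8 (1996).

[BS] D. Buchholz and H. Schulz-Mirbach, *Haag duality in conformal quantum field theory*, Rev. Math. Phys. 2 (1990).

[DR] S. Doplicher and J. E. Roberts, *A new duality theory for compact groups*, Invent. Math. 98 (1989).

[DX] C. Dong and F. Xu, *Conformal nets associated with lattices and their orbifolds*, Adv. Math. 206 (2006).

[E] P. Etingof, *On Vafa's theorem for tensor categories*, Math. Res. Lett. 9 (2002).

[FJ] K. Fredenhagen and M. Jörß, *Conformal Haag–Kastler nets, pointlike localized fields and the existence of operator product expansions*, Comm. Math. Phys. 176 (1996).

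[FK] S. Fomin and A. N. Kirillov, *Quadratic algebras, Dunkl elements, and Schubert calculus*, Progr. Math. 172 (1999).

[FRS] K. Fredenhagen, K.-H. Rehren and B. Schroer, *Superselection sectors with braid group statistics and exchange algebras II*, Rev. Math. Phys., special issue (1992).

[GL1] D. Guido and R. Longo, *Relativistic invariance and charge conjugation in quantum field theory*, Comm. Math. Phys. 148 (1992).

[GL2] D. Guido and R. Longo, *The conformal spin and statistics theorem*, Comm. Math. Phys. 181 (1996).

[GLW] D. Guido, R. Longo and H.-W. Wiesbrock, *Extensions of conformal nets and superselection structures*, Comm. Math. Phys. 192 (1998).

[KL] Y. Kawahigashi and R. Longo, *Classification of local conformal nets. Case $c<1$*, Ann. of Math. 160 (2004).

[KLM] Y. Kawahigashi, R. Longo and M. Müger, *Multi-interval subfactors and modularity of representations in conformal field theory*, Comm. Math. Phys. 219 (2001).

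[Ko] H. Kosaki, *Type III Factors and Index Theory*, Seoul National University, 1998.

[L] R. Longo, *Conformal subnets and intermediate subfactors*, Comm. Math. Phys. 237 (2003).

[Le] S. Lentner, *Quantum groups and Nichols algebras acting on conformal field theories*, arXiv:1702.06431.

[LR] R. Longo and K.-H. Rehren, *Nets of subfactors*, Rev. Math. Phys. 7 (1995).

[LX] R. Longo and F. Xu, *Topological sectors and a dichotomy in conformal field theory*, Comm. Math. Phys. 251 (2004).

[M1] M. Müger, *Conformal orbifold theories and braided crossed G-categories*, Comm. Math. Phys. 260 (2005).

[M2] M. Müger, *On superselection theory of quantum fields in low dimensions*, XVIth International Congress on Mathematical Physics, World Scientific, 2010.

[MS] A. Milinski and H.-J. Schneider, *Pointed indecomposable Hopf algebras over Coxeter groups*, Contemp. Math. 267 (2000).

[MTW] V. Morinelli, Y. Tanimoto and M. Weiner, *Conformal covariance and the split property*, Comm. Math. Phys. 357 (2018).

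[Reh] K.-H. Rehren, *Braid group statistics and their superselection rules*, in The Algebraic Theory of Superselection Sectors, World Scientific, 1990.

[ST] A. M. Semikhatov and I. Yu. Tipunin, *The Nichols algebra of screenings*, arXiv:1101.5810.

[Wa] Y. Watatani, *Index for C\*-subalgebras*, Mem. Amer. Math. Soc. 83 (1990).

[X] F. Xu, *Algebraic orbifold conformal field theories*, Proc. Natl. Acad. Sci. USA 97 (2000).

[Y] J. Yngvason, *A note on essential duality*, Lett. Math. Phys. 31 (1994).
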